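# The Helmholtz equation in random media: a short proof of well-posedness and the a priori bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pembery and Spence showed that the equation $\nabla\cdot(A\nabla u)+k^2nu=-f$, with random nontrapping coefficients and posed outside a star-shaped obstacle, is well posed and satisfies a mean-square bound uniform in $k\ge k_0$. We give a short proof of this theorem, including the deterministic estimate on which it rests. The probabilistic part becomes one elementary lemma. For the deterministic part we write $u=w+\mathrm iUw$, where $U$ is a fixed radial stretching, and test with $w-\mathrm iUw$. This gives an inf-sup condition directly in $H^1$, with no Morawetz identity, regularity theory up to the boundary, approximation argument, Fredholm theory, or unique continuation. We obtain the constant stated by Pembery and Spence, which is smaller than the one their argument delivers.

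## 1. Introduction

Our goal is a simple proof of the main results of [15] on the stochastic Helmholtz equation
$$\nabla\cdot\big(A(\omega)\nabla u(\omega)\big)+k^2n(\omega)u(\omega)=-f(\omega).\tag{1.1}$$
The equation holds in $\mathbb R^d$, $d=2,3$, or outside a Dirichlet obstacle, and the wavenumber $k>0$ may be arbitrarily large.

**Motivation.** Error analyses of sampling methods and stochastic Galerkin methods for (1.1) start from a well-posedness result and a $k$-explicit bound. The usual tools do not supply these. The sesquilinear form is indefinite, and $L^2(\Omega;H^1)$ does not in general embed compactly in $L^2(\Omega;L^2)$.

**Related previous work.** Feng, Lin, and Lorton [5] studied random perturbations of $n=1$ of size $O(1/k)$. Pembery and Spence [15] treated perturbations independent of $k$. They combined an abstract theory of stochastic variational problems with the deterministic bound of Graham, Pembery, and Spence [10], which is proved using Morawetz identities. Section 1.2 describes the earlier ideas that we use.

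**The contributions of this paper.** We replace both parts of that proof.

1. The abstract theory in [15, Sections 2 and 3], and the verification of its hypotheses, are replaced by Lemma 2.1. The equivalence of the formulations follows by testing with the residual. Measurability follows from the continuity of operator inversion.
2. The deterministic theory is replaced by one choice of test function (Theorem 2.2).

The idea behind the second point is as follows. For any Hermitian form $Q$ and any linear map $U$,
$$\operatorname{Re}Q(w+\mathrm iUw,\;w-\mathrm iUw)=Q(w,w)-Q(Uw,Uw).\tag{1.2}$$
The nontrapping conditions say that dilating a function lowers its Helmholtz energy, so for a dilation $U$ the right-hand side is positive. Unlike the Morawetz multiplier, a dilation maps $H^1$ into $H^1$, and it preserves the Dirichlet condition on a star-shaped obstacle. The test function is therefore admissible as it stands, and no term on the obstacle appears.

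### 1.1. Statement of main results

**Notation and basic definitions.** The obstacle $D_-\subset\mathbb R^d$ is either empty, or a bounded Lipschitz open set containing $0$ with $D_+:=\mathbb R^d\setminus\overline{D_-}$ connected. Put $B_t:=\{|x|<t\}$, $\Gamma_t:=\partial B_t$, and $D_t:=D_+\cap B_t$. Fix $R>0$ with $\overline{D_-}\subset B_R$, and let
$$H:=\{v\in H^1(D_R):v=0\text{ on }\partial D_-\}.$$
Extension by zero identifies $H$ with the functions in $H^1(B_R)$ that vanish on $D_-$. We write $\|\cdot\|$ for the norm of $L^2(D_R)$, and set $\alpha:=(d-1)/2$. Inner products are linear in the first argument.

A solution of $\Delta u+k^2u=0$ outside $B_R$ is *outgoing* if $\partial_ru-\mathrm iku=o(r^{-\alpha})$ uniformly as $r=|x|\to\infty$. Let $T_R$ be the corresponding Dirichlet-to-Neumann map on $\Gamma_R$.

We call a pair $(A,n)$ of bounded measurable functions on $D_+$ *admissible* if $A$ is real symmetric and uniformly positive definite, $n$ is bounded below by a positive constant, and $I-A$ and $1-n$ are supported in a compact subset of $B_R$. For such a pair, define
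$$a(u,v):=\int_{D_R}\big(A\nabla u\cdot\nabla\bar v-k^2nu\bar v\big)-\langle T_Ru,v\rangle_{\Gamma_R},\qquad u,v\in H.$$

Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space. Elements of Bochner spaces are *strongly measurable*, that is, almost-sure limits of simple functions. By completeness, such maps are Borel measurable.

**Variational formulations.** For random $A$, $n$, and $f$, write $a_\omega$ for the form with coefficients $A(\omega)$ and $n(\omega)$. The pathwise equation is
$$a_\omega(u(\omega),v)=\int_{D_R}f(\omega)\bar v\qquad\text{for all }v\in H.\tag{1.3}$$
For $u,v\in L^2(\Omega;H)$, put $\mathfrak a(u,v):=\mathbb E\,[a_\omega(u(\omega),v(\omega))]$ and $\mathfrak L(v):=\mathbb E\int_{D_R}f\bar v$.

**Problem 1.** Find a measurable $u:\Omega\to H$ satisfying (1.3) almost surely.

**Problem 2.** Find $u\in L^2(\Omega;H)$ satisfying (1.3) almost surely.

**Problem 3.** Find $u\in L^2(\Omega;H)$ with $\mathfrak a(u,v)=\mathfrak L(v)$ for every $v\in L^2(\Omega;H)$.

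The two theorems below are Theorems 1.4 and 1.8 of [15].

**Condition 1.1 (Regularity of the data).** We have $f\in L^2(\Omega;L^2(D_R))$, $A\in L^\infty(\Omega;L^\infty(D_R;\mathbb R^{d\times d}))$, and $n\in L^\infty(\Omega;L^\infty(D_R;\mathbb R))$. Almost surely, $(A(\omega),n(\omega))$ is admissible and $A(\omega)$ is in $W^{1,\infty}(D_R)$.

**Theorem 1.2 (General coefficients).** *Assume Condition 1.1. Then:*

- *$\mathfrak a$ and $\mathfrak L$ are well defined and bounded.*
- *Problem 1 has a solution, unique up to a null set.*
- *Problems 2 and 3 have the same solutions, and at most one in $L^2(\Omega;H)$. Every representative of such a solution solves Problem 1.*

**Condition 1.3 (Nontrapping).** There is a pair $(\mu_1,\mu_2)$ of almost surely positive random variables, independent of $f$, with $1/\mu_1,1/\mu_2\in L^2(\Omega)$. Almost surely, $A$ and $n$ are in $W^{1,\infty}(D_R)$ and
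$$A-(x\cdot\nabla)A\ge\mu_1I,\qquad n+x\cdot\nabla n\ge\mu_2\qquad\text{a.e. in }D_R.\tag{1.4}$$

**Theorem 1.4 (Nontrapping coefficients).** *Assume Conditions 1.1 and 1.3, and let $D_-$ be star-shaped with respect to $0$. Then Problems 1, 2, and 3 are equivalent and have a unique solution $u\in L^2(\Omega;H)$. Whenever $k\ge k_0>0$,*
$$\mathbb E\|\nabla u\|^2+k^2\,\mathbb E\|u\|^2\le\|C_1\|_{L^1(\Omega)}\,\mathbb E\|f\|^2,\tag{1.5}$$
*where*
$$C_1:=\max\Big\{\frac1{\mu_1},\frac1{\mu_2}\Big\}\bigg(\frac{R^2}{\mu_1}+\frac2{\mu_2}\Big(R+\frac{d-1}{2k_0}\Big)^2\bigg).\tag{1.6}$$

**Remark 1.5 (The constant).** Formula (1.6) is the one stated in [15] (we refer throughout to the arXiv version). The argument in [15, Section 4.2] uses [10, Theorem 2.5], and so gives (1.6) with the coefficients $1$ and $2$ in the large bracket both replaced by $4$. We prove (1.6) as stated. A reader willing to quote [10] and accept the larger constant needs only Lemma 2.1 and Section 4.

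### 1.2. Discussion of the proof in the context of other work

Solving pathwise and then integrating is the strategy of [15], which builds on [9, 13]. Deducing measurability from continuous dependence is also done in [15], and the measurability of inverses of random operators is classical [1]. Lemma 2.1 is only an economical arrangement of these ideas.

The generator of our dilation is $x\cdot\nabla+\alpha$, which is part of the multiplier of Morawetz and Ludwig [11] used in [10]. The reading of (1.4) as monotonicity of $A/r$ and $rn$ appears in [10, Section 2.2]. Passing from a dilation near the origin to a radial translation far away mirrors the multiplier of Perthame and Vega [16]. Ros-Oton and Serra [17] use dilated solutions as test functions in star-shaped domains, and then differentiate in the dilation parameter.

Proving an inf-sup condition with an explicit test operator is known as T-coercivity [2]. For $A=I$ and $n=1$, Chandler-Wilde and Monk [3] obtained an inf-sup constant of order $1/(kR)$ from a Rellich identity. Morawetz multipliers also give coercive reformulations of impedance problems, in spaces smaller than $H^1$ [12], and these have been applied to random media [7]. Optimal resolvent constants for smoother problems and sufficiently large $k$ are found in [6].

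Our test operator is the Cayley transform of a stretching of fixed size. We do not know of an earlier use of this operator for the Helmholtz equation.

### 1.3. Outline of the paper

Section 2 states the probabilistic lemma and the deterministic estimates, and Section 3 proves them. Section 4 deduces Theorems 1.2 and 1.4. Appendix A lists the classical facts (A1)–(A4) that we quote.

## 2. General results on random equations and on the deterministic problem

### 2.1. Random operator equations

**Lemma 2.1 (Pathwise and averaged equations).** *Let $X$ be a Hilbert space, $\mathcal B(X)$ its bounded operators, $M\in L^\infty(\Omega;\mathcal B(X))$, and $g\in L^2(\Omega;X)$.*

1. *The map $u\mapsto Mu$ is bounded on $L^2(\Omega;X)$.*
2. *A function $u\in L^2(\Omega;X)$ satisfies $\mathbb E(Mu,v)_X=\mathbb E(g,v)_X$ for all $v\in L^2(\Omega;X)$ if and only if $Mu=g$ almost surely.*
3. *If $M$ is almost surely invertible, then $M^{-1}g$ is strongly measurable.*

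### 2.2. The deterministic nontrapping problem

In the next two statements, $D_-$ is star-shaped with respect to $0$, and $(A,n)$ is an admissible pair in $W^{1,\infty}(D_R)$ satisfying (1.4) with constants $\mu_1,\mu_2>0$. We give $H$ the Hilbert norm
$$\|v\|_\mu^2:=\mu_1\|\nabla v\|^2+\mu_2k^2\|v\|^2,$$
with inner product $(\cdot,\cdot)_\mu$ and dual norm $\|\cdot\|_{\mu,*}$.

**Theorem 2.2 (Inf-sup condition).** *Let $K:=\big((1+\frac43kR)^2+\frac{16}9(3-d)\big)^{1/2}$. For every $u\in H$ there is $v\in H$ with*
$$\|u\|_\mu^2+\|v\|_\mu^2\le2K\operatorname{Re}a(u,v).\tag{2.1}$$
*For every bounded antilinear functional $F$ on $H$, the equation $a(u,\cdot)=F$ has exactly one solution $u\in H$, and $\|u\|_\mu\le K\|F\|_{\mu,*}$.*

**Corollary 2.3 (Bound for $L^2$ data).** *If $F(v)=\int_{D_R}f\bar v$ with $f\in L^2(D_R)$, then*
$$\|u\|_\mu^2\le\bigg(\frac{R^2}{\mu_1}+\frac2{\mu_2}\Big(R+\frac\alpha k\Big)^2\bigg)\|f\|^2.$$

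## 3. Proof of the results in Section 2

### 3.1. Proof of Lemma 2.1

Choose simple functions $M_j\to M$ and $g_j\to g$ almost surely.

*Part 1.* If simple functions $u_j$ converge almost surely to $u$, then the simple functions $M_ju_j$ converge almost surely to $Mu$. Also $\|Mu\|_X\le\|M\|_{L^\infty}\|u\|_X$ almost surely.

*Part 2.* For the forward implication take $v=Mu-g$, which is allowed by Part 1. The converse is immediate.

*Part 3.* Define a simple function to be $M_j^{-1}g_j$ where $M_j$ is invertible, and $0$ elsewhere. The invertible operators form an open set on which inversion is continuous. These simple functions therefore converge almost surely to $M^{-1}g$. ∎

### 3.2. Preliminary lemmas

The substitution $x\mapsto kx$ preserves (1.4) and turns $(k,R,f)$ into $(1,kR,k^{-2}f(\cdot/k))$. Theorem 2.2 and Corollary 2.3 are invariant under it, so **we take $k=1$ for the rest of Section 3**.

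Let $V$ be the space of functions in $H^1_{\rm loc}(\mathbb R^d)$ that vanish on $D_-$. Let $S$ be the unit sphere, and write $|\cdot|_S$ and $(\cdot,\cdot)_S$ for the norm and inner product of $L^2(S)$. For $w\in V$, put
$$\hat w(r):=r^\alpha w(r\,\cdot)\in L^2(S).$$
For $t\ge R$, define the Hermitian form
$$Q_t(u,v):=\int_{D_t}\big(A\nabla u\cdot\nabla\bar v-nu\bar v\big)+\frac\alpha t\big(\hat u(t),\hat v(t)\big)_S,$$
and abbreviate $Q_t(w):=Q_t(w,w)$. Finally, set
$$\sigma:=\alpha(1-\alpha)=\frac{3-d}4,\qquad G(r):=r-\frac\sigma r.$$

**Lemma 3.1 (Energy in polar coordinates).** *For $w\in V$ and $R\le s<t$,*
$$J_{s,t}(w):=Q_t(w)-Q_s(w)=\int_s^t\Big(|\hat w'|_S^2+\frac{|\nabla_S\hat w|_S^2}{r^2}-G'(r)|\hat w|_S^2\Big)dr.$$

*Proof.* Outside $B_R$ we have $A=I$ and $n=1$. Use polar coordinates, $G'=1+\sigma/r^2$, and
$$|r^\alpha\partial_rw|_S^2=\Big|\hat w'-\frac\alpha r\hat w\Big|_S^2=|\hat w'|_S^2-\frac\sigma{r^2}|\hat w|_S^2-\Big(\frac\alpha r|\hat w|_S^2\Big)'.\qquad∎$$

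**Lemma 3.2 (Energy on a short interval).** *Let $m,\ell>0$ with $m\ell<\pi$, and let $y\in H^1((0,\ell);L^2(S))$ have end values $y_0$ and $y_1$. Then*
$$\int_0^\ell\big(|y'|_S^2-m^2|y|_S^2\big)+2\operatorname{Re}(y_0,y_1)_S\ge c(m,\ell)\big(|y_0|_S^2+|y_1|_S^2\big),$$
*where $c(m,\ell):=m\cot m\ell-|m/\sin m\ell-1|$. In particular, $c(1,\frac32)=1-\tan\frac34>0$.*

*Proof.* Let $\eta(t):=\big(y_0\sin m(\ell-t)+y_1\sin mt\big)/\sin m\ell$. Then $\eta''+m^2\eta=0$, and $y-\eta$ vanishes at both ends. Hence the integral for $y$ is the sum of the integrals for $y-\eta$ and for $\eta$. The first is nonnegative by Wirtinger's inequality. The second is
$$\big[(\eta',\eta)_S\big]_0^\ell=m\cot m\ell\,\big(|y_0|_S^2+|y_1|_S^2\big)-\frac{2m}{\sin m\ell}\operatorname{Re}(y_0,y_1)_S.$$
Now use $2|(y_0,y_1)_S|\le|y_0|_S^2+|y_1|_S^2$. ∎

### 3.3. Proof of Theorem 2.2

**Step 1: the stretching.** For $r\ge R$, define $\psi(r)>r$ by
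$$G(\psi(r))=G(r)+\tfrac32,\qquad\text{that is,}\qquad(\psi-r)\Big(1+\frac\sigma{r\psi}\Big)=\tfrac32.\tag{3.1}$$
Thus $\psi(r)-r\le\frac32$, and $\psi(r)-r\to\frac32$ as $r\to\infty$. By the intermediate value theorem, there is $\rho\ge R$ with $\rho\psi(\rho)=P:=R(R+\frac32)+\sigma$. (For $d=3$, this just says $\psi(r)=r+\frac32$ and $\rho=R$.)

Put $\lambda:=\rho/\psi(\rho)\in(0,1)$. By (3.1) and $\sigma\le P$,
$$\Big(\frac{1+\lambda}{1-\lambda}\Big)^2=1+\frac{4P}{(\psi(\rho)-\rho)^2}=1+\frac{16}9\frac{(P+\sigma)^2}P\le1+\frac{16}9(P+3\sigma)=K^2.\tag{3.2}$$

Let $\Psi(r):=r/\lambda$ for $r\le\rho$, and $\Psi(r):=\psi(r)$ for $r\ge\rho$. Define $U$ by
$$\widehat{Uw}(\Psi(r)):=\hat w(r).$$
In particular, $Uw(x)=\lambda^\alpha w(\lambda x)$ on $B_{\rho/\lambda}$. The map $U$ is a locally bi-Lipschitz change of variables followed by multiplication by a Lipschitz function, so it is bounded from $H^1(B_t)$ to $H^1(B_{\Psi(t)})$ for each $t$. It maps $V$ into $V$, because $\Psi(r)\ge r$ and $D_-$ is star-shaped.

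**Step 2: the test function.** Given $u\in H$, extend it to an element of $V$ by the outgoing solution with the same trace on $\Gamma_R$. Set
$$w:=\sum_{j\ge0}(-\mathrm iU)^ju,\qquad v:=w-\mathrm iUw.$$
The series converges in $H^1(B_\rho)$. Indeed, $H^1(B_\rho)\subset L^6(B_\rho)$, we have $\alpha>d/6$, and scaling gives
$$\|\nabla U^ju\|_{L^2(B_\rho)}\le\lambda^{j/2}\|\nabla u\|_{L^2(B_\rho)},\qquad\|U^ju\|_{L^6(B_\rho)}\le\lambda^{j(\alpha-d/6)}\|u\|_{L^6(B_\rho)}.$$
Applying $U$ carries convergence in $H^1(B_t)$ to convergence in $H^1(B_{\Psi(t)})$, and the iterates of $\rho$ under $\Psi$ tend to infinity by (3.1). Hence $w,v\in V$ and $u=w+\mathrm iUw$.

Let $L>\rho$ and $L':=\psi(L)$. Green's formula on $R<|x|<L'$ gives
$$a(u,v)=\int_{D_{L'}}\big(A\nabla u\cdot\nabla\bar v-nu\bar v\big)-\int_{\Gamma_{L'}}\partial_ru\,\bar v=Q_{L'}(u,v)-\big(\hat u'(L'),\hat v(L')\big)_S.$$
By (1.2), $\operatorname{Re}a(u,v)=E_1+E_2+E_3$, where
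$$\begin{aligned}
E_1&:=Q_\rho(w)-Q_{\rho/\lambda}(Uw),\\
E_2&:=J_{\rho,L}(w)-J_{\psi(\rho),\psi(L)}(Uw),\\
E_3&:=J_{L,L'}(w)-\operatorname{Re}\big(\hat u'(L'),\hat v(L')\big)_S.
\end{aligned}$$

**Step 3: $E_1$ controls the norms.** Since $A=I$ and $n=1$ near $\Gamma_R$, we have $\mu_1,\mu_2\le1$. So (1.4) holds almost everywhere in $D_+$. By star-shapedness, $tx\in D_+$ whenever $x\in D_+$ and $t\ge1$. Along almost every such ray, (1.4) reads
$$\frac d{dt}\big(t^{-1}A(tx)\big)\le-\mu_1t^{-2}I,\qquad\frac d{dt}\big(t\,n(tx)\big)\ge\mu_2.$$
Integrating over $1\le t\le1/\lambda$ gives
$$A(x)-\lambda A(x/\lambda)\ge(1-\lambda)\mu_1I,\qquad\lambda^{-1}n(x/\lambda)-n(x)\ge(\lambda^{-1}-1)\mu_2.$$
Rescaling the integral in $Q_{\rho/\lambda}(Uw)$, and recalling that $w=0$ on $D_-$, we find
$$\begin{aligned}
E_1&=\int_{D_\rho}\Big(\big[A(x)-\lambda A(x/\lambda)\big]\nabla w\cdot\nabla\bar w+\big[\lambda^{-1}n(x/\lambda)-n(x)\big]|w|^2\Big)+\frac{\alpha(1-\lambda)}\rho|\hat w(\rho)|_S^2\\
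&\ge(1-\lambda)\big(\mu_1\|\nabla w\|^2+\lambda^{-1}\mu_2\|w\|^2\big).
\end{aligned}$$
Scaling also gives $\|\nabla Uw\|^2\le\lambda\|\nabla w\|^2$ and $\|Uw\|^2\le\lambda^{-1}\|w\|^2$. By the parallelogram law and (3.2),
$$\|u\|_\mu^2+\|v\|_\mu^2=2\|w\|_\mu^2+2\|Uw\|_\mu^2\le2(1+\lambda)\big(\mu_1\|\nabla w\|^2+\lambda^{-1}\mu_2\|w\|^2\big)\le2KE_1.$$

**Step 4: $E_2\ge0$.** By (3.1), $G'(\psi)\psi'=G'$. So when we change variables by $\psi$ in Lemma 3.1, the terms without derivatives cancel:
$$E_2=\int_\rho^L\bigg(\Big(1-\frac1{\psi'}\Big)|\hat w'|_S^2+\Big(\frac1{r^2}-\frac{\psi'}{\psi^2}\Big)|\nabla_S\hat w|_S^2\bigg)dr.$$
Since $G'$ is nonincreasing and $r^2G'(r)$ is increasing, $1\le\psi'\le\psi^2/r^2$. Both coefficients are therefore nonnegative.

**Step 5: $\liminf_{L\to\infty}E_3\ge0$.** Put $y_0:=\hat w(L)$ and $y_1:=\hat w(L')$. Then $\hat u(L')=y_1+\mathrm iy_0$ and $\hat v(L')=y_1-\mathrm iy_0$, so
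$$-\operatorname{Re}\big(\mathrm i\hat u(L'),\hat v(L')\big)_S=2\operatorname{Re}(y_0,y_1)_S.$$
The radiation condition and the decay $u=O(r^{-\alpha})$ give $\varepsilon_L:=|\hat u'(L')-\mathrm i\hat u(L')|_S\to0$.

In $J_{L,L'}(w)$, drop the angular term and bound $G'$ by $m^2:=G'(L)$. As $L\to\infty$, we have $m\to1$ and $\ell:=L'-L\to\frac32$, so $c_L:=c(m,\ell)$ has a positive limit. For large $L$, Lemma 3.2 gives
$$E_3\ge c_L\big(|y_0|_S^2+|y_1|_S^2\big)-\varepsilon_L\big(|y_0|_S+|y_1|_S\big)\ge-\frac{\varepsilon_L^2}{2c_L}\longrightarrow0.$$
Neither $a(u,v)$ nor $E_1$ depends on $L$. Hence $\operatorname{Re}a(u,v)\ge E_1$, and Step 3 gives (2.1).

**Step 6: solvability.** If $a(u,\cdot)=F$, then (2.1) gives
$$\|u\|_\mu^2\le2K\|F\|_{\mu,*}\|v\|_\mu-\|v\|_\mu^2\le K^2\|F\|_{\mu,*}^2.$$
So the bounded map $u\mapsto a(u,\cdot)$ is injective and has closed range. By (A1) and the symmetry of $A$,
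$$a(u,v)=a(\bar v,\bar u)\qquad\text{for all }u,v\in H.\tag{3.3}$$
If $a(\cdot,v)=0$, then $a(\bar v,\cdot)=0$, and so $v=0$. The range is therefore also dense, and the map is onto. ∎

### 3.4. Proof of Corollary 2.3

Put $\beta:=2(R+\alpha)^2$. If $d=3$, then $K^2=(1+\frac43R)^2\le\beta$. Since $\|F\|_{\mu,*}^2\le\|f\|^2/\mu_2$, the corollary follows.

For $d=2$, the same argument gives the constant $K^2/\mu_2$. To reach the stated constant for every $R$, we use duality and the Poincaré inequality
$$\|z\|^2\le\tfrac9{25}R^2\|\nabla z\|^2+2\pi R^2|z_\Gamma|^2,\qquad z\in H,\tag{3.4}$$
where $z_\Gamma$ is the mean of $z$ over $\Gamma_R$.

To prove (3.4), take all norms over $B_R$ and split $z=z_0+z_1$, where $z_0$ is the angular average of $z$. The two parts are orthogonal in $L^2$, and so are their gradients. Moreover, $z_1$ has mean zero and $z_0-z_\Gamma\in H_0^1(B_R)$. By (A3),
$$\|z_1\|^2\le\frac{R^2}{1.8^2}\|\nabla z_1\|^2,\qquad\|z_0\|^2\le\frac{2R^2}{2.4^2}\|\nabla z_0\|^2+2\pi R^2|z_\Gamma|^2.$$
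Adding these gives (3.4).

Now let $h\in H$ with $\|h\|_\mu\le1$, and let $z\in H$ solve $a(z,\cdot)=(\bar h,\cdot)_\mu$. By (3.3),
$$(u,h)_\mu=a(z,\bar u)=a(u,\bar z)=\int_{D_R}fz.$$
It therefore suffices to show that $\|z\|^2\le R^2/\mu_1+\beta/\mu_2$. We may assume that $\mu_2\|z\|^2>\beta$. Theorem 2.2 gives $\|z\|_\mu\le K$, and hence
$$\mu_1\|\nabla z\|^2\le K^2-\beta=\tfrac{25}9-\tfrac1{18}(2R-3)^2\le\tfrac{25}9.$$
By (A2), $2\pi R|z_\Gamma|^2\le-\operatorname{Im}a(z,z)\le\|z\|_\mu\le K$. Thus (3.4) gives $\|z\|^2\le R^2/\mu_1+RK$. Finally, $RK\le R(4R+5)/3\le\beta\le\beta/\mu_2$. ∎

## 4. Proofs of Theorems 1.2 and 1.4

### 4.1. Placing the problems in the setting of Lemma 2.1

Assume Condition 1.1, and give $H$ the usual $H^1$ inner product. Define $M(\omega)\in\mathcal B(H)$ and $g(\omega)\in H$ by
$$(M(\omega)u,v)_H=a_\omega(u,v),\qquad(g(\omega),v)_H=\int_{D_R}f(\omega)\bar v.$$
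The operator $M$ is a continuous affine function of $(A,n)\in L^\infty\times L^\infty$, and $g$ is a bounded linear function of $f\in L^2$. Hence $M\in L^\infty(\Omega;\mathcal B(H))$ and $g\in L^2(\Omega;H)$. Equation (1.3) reads $Mu=g$.

By Parts 1 and 2 of Lemma 2.1, $\mathfrak a$ and $\mathfrak L$ are well defined and bounded, and Problems 2 and 3 have the same solutions. Every representative of such a solution is measurable, and so solves Problem 1.

Suppose that $M$ is almost surely invertible. By Part 3, $u:=M^{-1}g$ solves Problem 1. Any solution of any of the three problems equals $u$ almost surely. It remains to check invertibility and, for Theorem 1.4, to bound $u$.

### 4.2. Conclusion of the proofs

*Proof of Theorem 1.4.* By Theorem 2.2, $M$ is almost surely invertible. For any $k_0\in(0,k]$, Corollary 2.3 gives
$$\|\nabla u\|^2+k^2\|u\|^2\le C_1\|f\|^2\qquad\text{almost surely}.$$
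The random variable $C_1$ is at most a constant times $\mu_1^{-2}+\mu_2^{-2}$, so it is integrable. It is also independent of $f$. Taking expectations gives (1.5). In particular $u\in L^2(\Omega;H)$, so $u$ solves all three problems. ∎

*Proof of Theorem 1.2.* Without (1.4), invertibility comes from the classical argument, as in [15]. Fix $\omega$ such that $(A,n)$ is admissible and $A$ is in $W^{1,\infty}$. By (A1), $a_\omega$ satisfies a Gårding inequality. Since $H$ embeds compactly in $L^2(D_R)$, the operator $M(\omega)$ is Fredholm of index zero.

If $M(\omega)u=0$, then $\operatorname{Im}\langle T_Ru,u\rangle_{\Gamma_R}=0$, so $u=0$ on $\Gamma_R$ by (A1). Extended by zero outside $B_R$, the function $u$ is a weak solution of $\nabla\cdot(A\nabla u)+k^2nu=0$ in the connected set $D_+$. By (A4), $u=0$. Hence $M(\omega)$ is invertible. ∎

## Appendix A. Recap of the classical facts used

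Theorem 1.4 uses (A1), together with (A2) and (A3) for the value of the constant when $d=2$. Fact (A4) is used only for Theorem 1.2.

**(A1) The exterior of a ball** ([14, Section 2.6], [3]). Each $\phi\in H^{1/2}(\Gamma_R)$ is the trace of a unique outgoing solution $u$. This solution is $H^1$ on bounded annuli, smooth for $r>R$, and $O(r^{-\alpha})$ at infinity. The map $T_R\phi:=\partial_ru|_{\Gamma_R}$ is bounded from $H^{1/2}(\Gamma_R)$ to $H^{-1/2}(\Gamma_R)$. It satisfies
$$\langle T_R\phi,\chi\rangle=\langle T_R\bar\chi,\bar\phi\rangle,\qquad\operatorname{Re}\langle T_R\phi,\phi\rangle\le0,\qquad\operatorname{Im}\langle T_R\phi,\phi\rangle>0\ \text{ if }\phi\ne0.$$

**(A2) The radial mode in two dimensions.** For $d=2$ and $k=1$, the map $T_R$ multiplies $e^{\mathrm ij\theta}$ by $(H_j^{(1)})'(R)/H_j^{(1)}(R)$. By the Wronskian formula, this number has imaginary part $2/(\pi R|H_j^{(1)}(R)|^2)$. Also $R|H_0^{(1)}(R)|^2\le2/\pi$ [18, Section 13.74]. Hence $\operatorname{Im}\langle T_R\phi,\phi\rangle\ge2\pi R|\phi_\Gamma|^2$, where $\phi_\Gamma$ is the mean of $\phi$.

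**(A3) Eigenvalues of the disc** ([4, Chapter V]). On $B_R\subset\mathbb R^2$, the first Dirichlet eigenvalue of $-\Delta$ is $(j_{0,1}/R)^2$, and the first nonzero Neumann eigenvalue is $(j'_{1,1}/R)^2$. The Bessel zeros satisfy $j_{0,1}>2.4$ and $j'_{1,1}>1.8$.

**(A4) Unique continuation** ([8]). Let $A$ be real symmetric, uniformly positive definite, and locally Lipschitz on a connected open set, and let $n$ be bounded. An $H^1_{\rm loc}$ solution of $\nabla\cdot(A\nabla u)+k^2nu=0$ that vanishes on a nonempty open subset vanishes identically.
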